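# A short proof of Zhu's theorem on the iterates of $M_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved, from $\boldsymbol\Delta^1_2$-determinacy, that the direct limit of the countable iterates of $M_1$, cut at its Woodin cardinal, has universe $L_{u_\omega}[\mathcal O_{\Sigma^1_3}]=L_{\kappa_3}[T_2]\cap V_{u_\omega}$. We give a short proof. We modify the rank function of Hjorth and Zhu so that a missing branch counts as a descent. The rank then certifies iterability by itself, and the determinacy transfer argument at the centre of the original proof is no longer needed.

## 1. Introduction

We work in ZF + DC + $\boldsymbol\Delta^1_2$-determinacy. Let $u_1<u_2<\cdots$ be the first $\omega$ uniform indiscernibles, with supremum $u_\omega$. Let $\mathrm{WO}_1$ be the usual set of codes for countable ordinals. For $n\ge1$, let $\mathrm{WO}_{n+1}$ be the $\Pi^1_2$ set of sharp codes $w=\langle\ulcorner\tau\urcorner,y^\#\rangle$. Their values $|w|=\tau^{L[y]}(y,u_1,\dots,u_n)$ are exactly the ordinals below $u_{n+1}$. Put
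$$\mathcal O=\mathcal O_{\Sigma^1_3}=\{(\ulcorner\varphi\urcorner,|w|):\varphi\text{ is }\Sigma^1_3,\ w\in\textstyle\bigcup_n\mathrm{WO}_n,\ \varphi(w)\}.$$
Let $\mathbb A=L_{\kappa_3}[T_2]$ be the least admissible set containing the Martin–Solovay tree $T_2$. Let $M_\infty$ be the direct limit of the countable iterates of $M_1$, and let $\delta_\infty$ be its Woodin cardinal.

**Theorem.** *We have $\delta_\infty=u_\omega$, and the universe of $M_\infty|u_\omega$ equals both $L_{u_\omega}[\mathcal O]$ and $\mathbb A\cap V_{u_\omega}$.*

**Previous work.** Steel [9] proved the analogous result for $M_{2n}$. Hjorth [4] proved $\delta_\infty=u_\omega$. The identification of the universe is the main theorem of Zhu [12]; see [3] for a recent application. I know of no proof other than Zhu's.

Zhu uses the rank of Hjorth's bad-sequence relation to embed initial segments of $\delta_\infty$ into $u_\omega$. His main task is to bound the complexity of the images. He defines them on a Turing cone using "iterability by $\rho$-value", which gives a definition with a game quantifier. He then converts this into a transfinite difference of $\Pi^1_3$ sets by rerunning the Kechris–Woodin determinacy transfer argument, with a second rank function and with stable and ultrastable reals. A further cone argument handles arbitrary bounded sets in $M_\infty$. (See 4.4–4.7 and 4.10 in [12].)

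**What is new.** In the bad-sequence relation, an ordinal must descend along *some* branch that fixes certain parameters. We require it to descend along *every* such branch, so a tree with no such branch is a descent. A single equation $\rho^P(0)=\mu$ then guarantees all the iterability we need from a premouse $P$. It follows at once that initial segments of $M_\infty|\delta_\infty$ have copies that are $\Sigma^1_3$ in one ordinal (Lemma 3).

This replaces the cones, the games, the difference hierarchy and the second rank. Two results that Zhu quotes also come out of the proof: Hjorth's theorem and the equality $L_{u_\omega}[\mathcal O]=\mathbb A\cap V_{u_\omega}$. Beyond standard facts about sharps and $M_1$, we use only the classical Becker–Kechris–Martin theorem, which Zhu also uses.

Several ideas are inherited. The bad-sequence and chain-condition arguments go back to Hjorth [4]. The invariance argument of Lemma 2, the maps $f_n$ and their use in Section 5 follow Zhu [12]. Pseudo-iterations, the map $\alpha\mapsto\alpha^*$ and the use of bad sequences to obtain iterability come from Woodin's analysis of HOD [11].

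## 2. Background

### Definability on $u_\omega$

A relation on $u_\omega$ is $\Sigma^1_3$ if it is $\Sigma^1_3$ in the codes. It is $\Sigma^1_3(\mu)$ if it is the section at $\mu$ of such a relation, and $\Sigma^1_3({<}u_\omega)$ if this holds for some $\mu<u_\omega$. We identify relations with sets by Gödel pairing. The set $\mathcal O$ is $\Sigma^1_3$ and is universal for $\Sigma^1_3$ subsets of $u_\omega$.

**(F1)** Every relation of the form $\exists x\in\mathbb R\ \big(L[x]\models\psi(\vec\alpha,u_1,\dots,u_k)\big)$ is $\Sigma^1_3$. Indeed, the matrix can be read from the sharp of any real that computes $x$ and codes for $\vec\alpha$.

**(F2)** (Becker–Kechris, Kechris–Martin [2, 5]; see also [7].) A relation on $u_\omega$ is $\Pi^1_3$ iff it is $\Sigma_1$ over $\mathbb A$ in the parameter $T_2$.

By the minimality of $\mathbb A$, each of its elements is $\Sigma_1$-definable from $T_2$ and an ordinal below $u_\omega$ [1, §II.5]. So a relation on $u_\omega$ is $\Sigma^1_3({<}u_\omega)$ iff it is $\Pi_1$ over $\mathbb A$ with parameters.

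### Iterates of $M_1$

The following facts are standard; see [10] and [11, §3].

**(F3)** $M_1^\#$ exists and is $(\omega_1,\omega_1)$-iterable (Woodin; see [6]). As in [10], a round of the iteration game may begin by dropping to an initial segment. Let $\mathcal I$ be the directed system of nondropping iterates of $M_1$ by countable stacks of countable trees. Its maps $\pi_{NN'}$ fix every $u_n$. Its limit $M_\infty$ is wellfounded, with limit maps $\pi_{N\infty}$. Countable initial segments of members of $\mathcal I$ are $(\omega_1,\omega_1)$-iterable.

"For large $N$" means for all iterates $N\in\mathcal I$ of some member of $\mathcal I$. Put
$$\alpha^*=\min_{N\in\mathcal I}\pi_{N\infty}(\alpha).$$
If $N'$ is an iterate of $N$, then $\pi_{N'\infty}(\alpha)\le\pi_{N'\infty}(\pi_{NN'}(\alpha))=\pi_{N\infty}(\alpha)$. So for large $N$ we have $\pi_{N\infty}(\alpha)=\alpha^*$, and every $\pi_{NN'}$ fixes $\alpha$. In particular, $\alpha\mapsto\alpha^*$ is strictly increasing.

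**(F4)** (Woodin.) Let $N\in\mathcal I$ have Woodin cardinal $\delta^N$. Its extender algebra $\mathbb B^N$ is $\delta^N$-c.c. in $N$, and every real is $\mathbb B^{N'}$-generic over some iterate $N'\in\mathcal I$ of $N$. Since $\mathcal P(\mathbb B^N)\cap N$ is countable, every condition belongs to an $N$-generic filter.

A proper class 1-small premouse $P=L[P|\delta^P]$ is *suitable* if $\delta^P<\omega_1$ and $P$ is $M_1$-like. The latter is a first-order property: $\delta^P$ is Woodin in $P$, no $\eta<\delta^P$ is Woodin in $L[P|\eta]$, and $P$ satisfies that it is $(\eta,\eta)$-iterable for all $\eta<\delta^P$. Members of $\mathcal I$ are suitable. For suitable $P$ and $n\ge1$, put
$$\gamma^P_n=\sup\big(\delta^P\cap\mathrm{Hull}^{P|u_{n+1}}(\{u_1,\dots,u_n\})\big).$$
These ordinals are below $\delta^P$ and cofinal in it. Hence the ordinals $\gamma_n=\pi_{N\infty}(\gamma_n^N)$, which do not depend on $N\in\mathcal I$, are cofinal in $\delta_\infty$.

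Let $P,Q$ be 1-small premice satisfying ZFC, of the same height $\theta\le\mathrm{Ord}$. A *pseudo-iteration from $P$ to $Q$* is a normal tree $\mathcal T$ on $P$ in which each branch chosen at a limit stage has a Q-structure of height $<\theta$, and such that one of the following holds:

- (a) $Q$ is the last model of $\mathcal T$, and the main branch does not drop;
- (b) $\mathcal T$ has limit length, $Q=L_\theta[\mathcal M(\mathcal T)]$, and $\delta(\mathcal T)$ is Woodin in $Q$.

In case (a), the only *branch map* of $\mathcal T$ is the main branch embedding. In case (b), the *branch maps* are the embeddings $\pi_b:P\to Q$ given by nondropping cofinal branches $b$ with $\mathcal M^{\mathcal T}_b=Q$. There may be none.

**(F5)** (Comparison.) If $P$ is suitable and $N\in\mathcal I$, there are countable pseudo-iterations from $P$ and from $N$ to a common $Q\in\mathcal I$. For any countable pseudo-iteration from $N\in\mathcal I$ to $Q$, the model $Q$ is an iterate of $N$, and $\pi_{NQ}$ is one of the branch maps.

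**(F6)** Let $\mathcal T$ be a pseudo-iteration from $P$ to $Q$, where $\theta<\mathrm{Ord}$. At each limit stage, $\mathcal T$ chooses the only cofinal wellfounded branch. In case (b), $Q\trianglelefteq\mathcal M^{\mathcal T}_b$ for every cofinal wellfounded branch $b$.

We recall why. Let $b$ be a cofinal wellfounded branch of a normal tree $\mathcal U$ on $P$. By 1-smallness, if $b$ has a Q-structure, then this is a level of $L[\mathcal M(\mathcal U)]$. Otherwise $b$ does not drop, and $\mathcal M_b^{\mathcal U}$ is such a level, of height $\ge\theta$, in which $\delta(\mathcal U)$ is Woodin. A Q-structure is never a proper initial segment of a premouse in which $\delta(\mathcal U)$ is Woodin. Nor is it an initial segment of the Q-structure of another branch [10, §6]. Both assertions follow.

**(F7)** (The Martin–Steel zipper lemma; see [8, §2].) If $b,c$ are nondropping cofinal branches of a normal tree $\mathcal T$ and $\pi_b(\alpha)=\pi_c(\alpha)<\delta(\mathcal T)$, then $\pi_b\restriction\alpha=\pi_c\restriction\alpha$.

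## 3. The rank

Fix an increasing tuple $s=(\alpha_1,\dots,\alpha_n,\theta,\lambda)$ of countable ordinals. An *$s$-map* is a branch map, between premice of height $\theta$, that fixes $\alpha_1,\dots,\alpha_n$.

Consider pairs $(P,\xi)$, where $P\models\mathrm{ZFC}$ is a 1-small premouse of height $\theta$ and $\xi<\theta$. Write $(P,\xi)\to(Q,\eta)$ if there is a pseudo-iteration $\mathcal T$ from $P$ to $Q$ such that

- (i) $(\mathcal T,Q)$ belongs to a countable transitive model of ZFC of height $\lambda$, and
- (ii) $\eta\le\pi(\xi)$ for **every** $s$-map $\pi$ of $\mathcal T$.

Write $(Q,\eta)\prec(P,\xi)$ if a finite nonempty chain of arrows leads from $(P,\xi)$ to $(Q,\eta+1)$. Let $r_s(P,\xi)$ be the $\prec$-rank of $(P,\xi)$, with value $\infty$ outside the wellfounded part. Concatenating chains gives
$$(P,\xi)\to(Q,\eta)\quad\Longrightarrow\quad r_s(Q,\eta)\le r_s(P,\xi).\tag{1}$$

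**Lemma 1.**

1. *If $P$ is $(\omega_1,\omega_1)$-iterable, then $r_s(P,\xi)<\infty$.*
2. *Provably in ZF + DC, $r_s(P,\xi)$ is countable or $\infty$, and it is computed correctly in every inner model of ZFC that contains $P$ and in which $\lambda$ is countable.*

*Proof.* 1. Suppose there is an infinite descending sequence below $(P_0,\xi_0)=(P,\xi)$. It gives pseudo-iterations $\mathcal T_i$ from $P_i$ to $P_{i+1}$ and ordinals $\xi_i$ with $\xi_{i+1}\le\pi(\xi_i)$ for all $s$-maps $\pi$ of $\mathcal T_i$. For infinitely many $i$, the inequality is strict for all such $\pi$.

Play $\mathcal T_0,\mathcal T_1,\dots$ as successive rounds against an iteration strategy for $P$. By (F6), the strategy follows $\mathcal T_i$. Once it supplies a last branch in case (b), the last model has $P_{i+1}$ as an initial segment, and we start the next round from $P_{i+1}$.

Since the strategy wins, only finitely many drops occur. So for all large $i$, round $i$ gives a branch map $\pi_i:P_i\to P_{i+1}$, and the direct limit of these maps is wellfounded. Let $j_i$ be the limit maps. For $\alpha<\theta$ we have $j_{i+1}(\alpha)\le j_i(\alpha)$, strictly if $\pi_i$ moves $\alpha$. Hence $\pi_i$ is an $s$-map for all large $i$. But then $j_i(\xi_i)$ is eventually nonincreasing and decreases infinitely often, a contradiction.

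2. The failure of (ii) is $\Sigma^1_1$ in the codes. So if $W$ is a model as in (i), then (ii) holds iff it is forced over $W$ by a collapse making $(\mathcal T,Q)$ hereditarily countable. An arrow therefore asserts that some countable model of ZFC, with ordinals of order type $\lambda$, satisfies a certain first-order statement. Thus $\to$ and $\prec$ are $\Sigma^1_1$, uniformly in a code for $s$.

Wellfounded $\boldsymbol\Sigma^1_1$ relations have countable rank. The statement $r_s(P,\xi)=\infty$ is $\Sigma^1_1$ in the codes. So is $r_s(P,\xi)\ge\beta$ for countable $\beta$: it says that the tree of finite decreasing sequences from $\beta$ has an order-preserving map into $\prec$ sending the root to $(P,\xi)$. Now apply $\Sigma^1_1$-absoluteness. ∎

For suitable $P$ and $\xi<\delta^P$, define
$$\rho^P_n(\xi)=r_{(u_1,\dots,u_{n+2})}(P|u_{n+1},\xi),\quad\text{as computed in }P^{\mathrm{Col}(\omega,u_{n+2})}.$$
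By homogeneity, $\rho^P_n$ is uniformly definable in $P$ from $u_1,\dots,u_{n+2}$. By Lemma 1(2), each value is $\infty$ or is below $(u_{n+2}^+)^P<u_{n+3}$.

**Passing to countable indiscernibles.** Let $\mathcal T$ be a countable pseudo-iteration from $P$ to $Q$, both suitable. Fix a real $x$ coding $P|\delta^P$, $Q|\delta^Q$, $\mathcal T$ and, if $P\in\mathcal I$, the branch giving $\pi_{PQ}$. Let $c_1<c_2<\cdots$ be the first $\omega$ Silver indiscernibles of $L[x]$, and put $s_n=(c_1,\dots,c_{n+2})$.

Each $c_i$ is countable in $V$ and inaccessible in $L[x]$. Also $P|c_i$ and $Q|c_i$ are elementary in $P$ and $Q$, and the Q-structures of $\mathcal T$ lie in $L_{c_1}[x]$. So we may view $\mathcal T$ as a pseudo-iteration from $P|c_{n+1}$ to $Q|c_{n+1}$, and $L_{c_{n+2}}[x]$ witnesses (i). An $s_m$-map restricts to an $s_n$-map for $n<m$. If $P\in\mathcal I$, then $\pi_{PQ}$ fixes every $c_i$, so it restricts to an $s_n$-map for every $n$.

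Put $\bar\rho_n^P(\xi)=r_{s_n}(P|c_{n+1},\xi)$, and similarly for $Q$. By Lemma 1(2), $\bar\rho^P_n$ is defined in $P$ from the $c_i$ exactly as $\rho^P_n$ is from the $u_i$. By indiscernibility in $L[x]$, the values of $\bar\rho^P_n,\bar\rho^Q_n$ compare with each other, and with $\infty$, just as the corresponding values of $\rho^P_n,\rho^Q_n$ do. Likewise, $\gamma_n^P$ and $\gamma_n^Q$ are unchanged if defined from the $c_i$.

**Lemma 2.** *In this situation, let $\pi$ be an $s_{n+2}$-map of $\mathcal T$. Then $\pi(\gamma^P_n)=\gamma^Q_n$, and $\rho^Q_n(\pi(\xi))=\rho^P_n(\xi)$ for all $\xi<\gamma^P_n$.*

*Proof.* The map $\pi:P|c_{n+3}\to Q|c_{n+3}$ is elementary and fixes $c_1,\dots,c_{n+2}$. So $\pi(\gamma^P_n)=\gamma^Q_n$ and, reading $\pi(\infty)=\infty$,
$$\bar\rho^Q_n(\pi(\xi))=\pi(\bar\rho^P_n(\xi))\ge\bar\rho^P_n(\xi).$$
All $s_n$-maps of $\mathcal T$ agree on $\mathrm{Hull}^{P|c_{n+1}}(\{c_1,\dots,c_n\})$. By (F7) they agree below $\gamma_n^P$, so they all send $\xi$ to $\pi(\xi)$. Thus $(P|c_{n+1},\xi)\to(Q|c_{n+1},\pi(\xi))$, and (1) gives the reverse inequality. ∎

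For $N\in\mathcal I$, the function $\rho_n^N$ takes ordinal values by Lemma 1(1). It is strictly increasing, because the trivial tree shows $(N|c_{n+1},\eta)\prec(N|c_{n+1},\xi)$ for $\eta<\xi$. Comparing any two members of $\mathcal I$ by (F5) and applying Lemma 2 on both sides, we see that
$$f_n(\pi_{N\infty}(\xi))=\rho^N_n(\xi)\qquad(N\in\mathcal I,\ \xi<\gamma^N_n)\tag{2}$$
defines a strictly increasing function $f_n:\gamma_n\to u_{n+3}$. In particular, $\delta_\infty\le u_\omega$.

The function $\rho_n^\infty=\pi_{N\infty}(\rho_n^N)\in M_\infty$ does not depend on $N$. Applying $\pi_{N\infty}$ to (2) for large $N$ gives
$$f_n(\zeta)^*=\rho^\infty_n(\zeta)\qquad(\zeta<\gamma_n).\tag{3}$$

For suitable $P$, write $\eta\,E^P\xi$ if $\eta$ belongs to the $\xi$-th bounded subset of $\delta^P$ in the canonical wellorder of $P$. Let $E\subseteq\delta_\infty\times\delta_\infty$ be the corresponding relation of $M_\infty$. Let $(X_n,E_n)$ be the image of the structure $(\gamma_n,E\restriction\gamma_n)$ under $f_n$.

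**Lemma 3.** *$X_n$ and $E_n$ are $\Sigma^1_3(\mu_n)$, where $\mu_n=f_{n+2}(0)$.*

*Proof.* Call a suitable $P$ *good* if $\rho^P_{n+2}(0)=\mu_n$. We claim that
$$\begin{aligned}X_n&=\{\rho^P_n(\xi):P\text{ good},\ \xi<\gamma^P_n\},\\ E_n&=\{(\rho^P_n(\eta),\rho^P_n(\xi)):P\text{ good},\ \eta,\xi<\gamma^P_n,\ \eta\,E^P\xi\}.\end{aligned}$$
The right sides are $\Sigma^1_3(\mu_n)$ by (F1). By (2), every member of $\mathcal I$ is good, and both equalities hold if $P$ ranges only over $\mathcal I$.

Let $P$ be any good premouse. By (F5), there is a countable pseudo-iteration $\mathcal T$ from $P$ to some $N\in\mathcal I$. Pass to countable indiscernibles, and suppose that $\mathcal T$ has no $s_{n+2}$-map. Then (ii) is vacuous, so $(P|c_{n+3},0)\to(N|c_{n+3},1)$. Hence $(N|c_{n+3},0)\prec(P|c_{n+3},0)$. This is impossible, because $P$ and $N$ are both good, and so $\bar\rho^P_{n+2}(0)=\bar\rho^N_{n+2}(0)<\infty$.

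So $\mathcal T$ has an $s_{n+2}$-map. By Lemma 2, this map embeds $(\gamma_n^P,E^P\restriction\gamma_n^P)$ into $(\gamma_n^N,E^N\restriction\gamma_n^N)$ and preserves $\rho_n$-values. Thus whatever $P$ contributes to the right sides is already contributed by $N$. ∎

## 4. Capturing $\Sigma^1_3$ sets

**Lemma 4.** *There are ordinals $\nu_n<\delta_\infty$ such that the following hold for all $m,n\ge1$ and every $\Sigma^1_3({<}u_\omega)$ relation $A\subseteq u_{m+1}\times u_{n+1}$.*

1. *There is $A^*\in M_\infty$ such that $(\alpha,\beta)\in A\iff(\alpha^*,\beta^*)\in A^*$.*
2. *If $A$ is an injection from $u_{m+1}$ into $u_{n+1}$, then $u_{m+1}$ has cardinality at most $\nu_n$ in $M_\infty$.*

Part 1 also applies to bounded sets $A\subseteq u_\omega$, by identifying $A$ with $\{0\}\times A$.

*Proof.* View each real $x$ as a quadruple $(x_0,x_1,x_2,x_3)$. Let $A$ be $\Sigma^1_3(\mu)$, where $\mu<u_{k+1}$. There is a $\Pi^1_2$ set $B\subseteq\mathrm{WO}_{m+1}\times\mathrm{WO}_{n+1}\times\mathrm{WO}_{k+1}\times\mathbb R$ with
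$$A=\{(|x_0|,|x_1|):x\in B,\ |x_2|=\mu\}.$$
For $N\in\mathcal I$, let $A^N$ be the set of $(\alpha,\beta)$ such that some condition of $\mathbb B^N$ forces
$$\dot x\in B\ \wedge\ (|\dot x_0|,|\dot x_1|,|\dot x_2|)=(\alpha,\beta,\mu).$$
Here $\dot x$ names the generic real, and codes are evaluated using the true $u_i$ as parameters. Thus $A^N$ is uniformly definable in $N$ from $\mu$ and finitely many $u_i$. By (F4) and Shoenfield absoluteness, $A^N\subseteq A$. For large $N$ the iteration maps fix $\mu$, so $\pi_{N\infty}(A^N)$ has a constant value $A^*$.

1. Given $\alpha,\beta$, for large $N$ we have $(\alpha^*,\beta^*)\in A^*$ iff $(\alpha,\beta)\in A^N$. The latter implies $(\alpha,\beta)\in A$. Conversely, suppose $x$ witnesses $(\alpha,\beta)\in A$. By (F4), we may choose such an $N$ with $x$ generic over it. Then $(\alpha,\beta)\in A^N$.

2. Let $C^N_n$ be the set of $\beta$ such that some condition forces $\dot x_1\in\mathrm{WO}_{n+1}\wedge|\dot x_1|=\beta$. By the chain condition, it has size $<\delta^N$ in $N$. The set $C_n=\pi_{N\infty}(C_n^N)$ depends only on $n$. Let $\nu_n$ be its cardinality in $M_\infty$.

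If $A$ is an injection, then $A^N$ is a partial injection into $C_n^N$, so $A^*$ is a partial injection into $C_n$. By part 1, its domain contains $\alpha^*$ for all $\alpha<u_{m+1}$. The domain therefore has order type at least $u_{m+1}$. ∎

**Lemma 5.** *We have $\delta_\infty=u_\omega$. A bounded subset of $u_\omega$ belongs to $\mathbb A$ iff it is $\Sigma^1_3({<}u_\omega)$.*

*Proof.* We already know $\delta_\infty\le u_\omega$. Lemma 4(2), applied to the identity on $u_{n+1}$, gives $u_{n+1}<\delta_\infty$. So $\delta_\infty=u_\omega$.

Subsets of $u_\omega$ in $\mathbb A$ are $\Sigma^1_3({<}u_\omega)$ by (F2). It follows that $\mathbb A$ contains no injection from $u_\omega$ into any $u_{n+1}$. Otherwise Lemma 4(2), applied to its restrictions, would bound the $M_\infty$-cardinality of every $u_m$ by $\nu_n$. But $u_\omega$ is a limit cardinal of $M_\infty$ above $\nu_n$.

Now let $a\subseteq u_{n+1}$ be $\Sigma^1_3({<}u_\omega)$. By (F2), $u_{n+1}\setminus a$ is $\Sigma_1$ over $\mathbb A$. So it has an injective $\Sigma_1$ enumeration, of some length $\beta\le\kappa_3$. If $\beta\ge u_\omega$, admissibility would put the restriction of this enumeration to $u_\omega$ in $\mathbb A$, which we have just excluded. So $\beta<u_\omega$, and $a\in\mathbb A$ by admissibility. ∎

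## 5. Proof of the theorem

We first show that $M_\infty$ and $\mathbb A$ have the same bounded subsets of $u_\omega$.

By Lemmas 3 and 5, $X_n,E_n\in\mathbb A$. Since $f_n$ is the increasing enumeration of $X_n$, both $f_n$ and $E\restriction\gamma_n$ belong to $\mathbb A$. Every bounded subset of $u_\omega$ in $M_\infty$ is a section of some $E\restriction\gamma_n$, so it belongs to $\mathbb A$.

Conversely, let $a\in\mathbb A$ with $a\subseteq\gamma_n$. Then $A=f_n[a]$ belongs to $\mathbb A$, so it is $\Sigma^1_3({<}u_\omega)$. By Lemma 4(1) and (3),
$$a=\{\zeta<\gamma_n:\rho^\infty_n(\zeta)\in A^*\}\in M_\infty .$$

It remains to pass from sets of ordinals to universes. Let $H$ be the universe of $M_\infty|u_\omega$. It equals $V_{u_\omega}^{M_\infty}$ and is a model of ZFC.

Each element of $H$ lies in $L_{u_\omega}[a]$ for some set of ordinals $a\in H$. Such an $a$ belongs to $\mathbb A$. By Lemma 5 it has the form $\{\alpha:(e,\langle\alpha,\mu\rangle)\in\mathcal O\}$, so, being bounded, it also belongs to $L_{u_\omega}[\mathcal O]$. Both structures therefore include $L_{u_\omega}[a]$. Hence $H\subseteq L_{u_\omega}[\mathcal O]$ and $H\subseteq\mathbb A\cap V_{u_\omega}$.

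By Lemma 5, each $\mathcal O\cap(\omega\times u_n)$ belongs to $\mathbb A$, hence to $H$. So $L_{u_n}[\mathcal O]\in H$ for every $n$, and $L_{u_\omega}[\mathcal O]=H$.

Finally, we show by $\in$-induction that every $y\in\mathbb A\cap V_{u_\omega}$ is in $H$. Inductively, $y\subseteq V_\alpha^H$ for some $\alpha<u_\omega$. Take a bijection $h\in H\subseteq\mathbb A$ from $V_\alpha^H$ to an ordinal. Then $h[y]$ is a bounded subset of $u_\omega$ in $\mathbb A$. So $h[y]\in H$, and $y\in H$. ∎

## 6. A by-product

The explicit parameter in Lemma 3 also gives Zhu's second theorem [12, Theorem 5.5].

**Corollary.** *Every $u_k$, for $1\le k<\omega$, is in the range of $\pi_{M_1\infty}$.*

*Proof.* Choose $n$ with $u_k<\gamma_n$, and put $A=\{\beta\in X_n:\mathrm{otp}(X_n\cap\beta)\ge u_k\}$. Then $\min A=f_n(u_k)$. Since $X_n\in\mathbb A$, we have $\mathrm{otp}(X_n\cap\beta)<u_k$ iff
$$\mathbb A\models\exists Y\subseteq\beta\ \big(\mathrm{otp}(Y)<u_k\ \wedge\ \forall\alpha\in\beta\setminus Y\ (\alpha\notin X_n)\big).$$
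By Lemma 3, (F2) and admissibility, this is $\Sigma_1$ in $T_2,\mu_n,u_k$. So $A$ is $\Sigma^1_3(\langle\mu_n,u_k\rangle)$.

All maps $\pi_{NN'}$ fix this parameter, because $\mu_n=\rho^N_{n+2}(0)$ for every $N\in\mathcal I$. So in the proof of Lemma 4 we have $A^*=\pi_{M_1\infty}(A^{M_1})$. For large $N$ we have $\min A\in A^N\subseteq A$. Hence $\min A^*=f_n(u_k)^*=\rho_n^\infty(u_k)$. Both $A^*$ and the injection $\rho_n^\infty$ are in the range of $\pi_{M_1\infty}$, so $u_k$ is too. ∎

## References

Below, *Cabal III* is *Ordinal Definability and Recursion Theory: The Cabal Seminar, Volume III*, Cambridge University Press, 2016.

1. J. Barwise, *Admissible Sets and Structures*, Springer, 1975.
2. H. S. Becker and A. S. Kechris, Sets of ordinals constructible from trees and the third Victoria Delfino problem, *Contemp. Math.* 31 (1984), 13–29.
3. W. Chan, S. Müller, F. Schlutzenberg and B. Siskind, $\Sigma^1_3$ Gandy–Harrington forcing, arXiv:2611.29432.
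4. G. Hjorth, A boundedness lemma for iterations, *J. Symbolic Logic* 66 (2001), 1058–1072.
5. A. S. Kechris and D. A. Martin, On the theory of $\Pi^1_3$ sets of reals, *Bull. Amer. Math. Soc.* 84 (1978), 149–151; Part II in *Cabal III*.
6. S. Müller, R. Schindler and W. H. Woodin, Mice with finitely many Woodin cardinals from optimal determinacy hypotheses, *J. Math. Log.* 20 (2020); arXiv:1902.05890.
7. I. Neeman, An inner models proof of the Kechris–Martin theorem, in *Cabal III*.
8. G. Sargsyan, On the prewellorderings associated with the directed systems of mice, *J. Symbolic Logic* 78 (2013); arXiv:1301.4925.
9. J. R. Steel, $\mathrm{HOD}^{L(\mathbb R)}$ is a core model below $\Theta$, *Bull. Symbolic Logic* 1 (1995), 75–84.
10. J. R. Steel, An outline of inner model theory, in *Handbook of Set Theory*, Springer, 2010.
11. J. R. Steel and W. H. Woodin, HOD as a core model, in *Cabal III*.
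12. Y. Zhu, Iterates of $M_1$, *Trans. Amer. Math. Soc.* 371 (2019), 8811–8827; arXiv:1705.10725.
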